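# Secret Coins Help with Graph Problems, but Less than Private Coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomised local computation algorithms usually keep their answers consistent by letting different queries read the same random bits. This work studies algorithms in which every query tosses its own *secret* coins. Rosenbaum and Suomela (2020) asked whether secret coins help with any locally checkable problem, and whether they are weaker than *private* coins stored at the nodes. We answer both questions affirmatively, with exponential gaps. One problem takes $O(\log^4 n)$ probes with secret coins and $\Omega(n)$ probes without coins. Another takes $O(\log n)$ probes with private coins and $\Omega(n^{1/3})$ probes with secret coins. When a few wrong answers can be tolerated, secret coins can be removed cheaply. We use this to obtain a deterministic algorithm for $(1-\varepsilon)$-approximate maximum matching with $\Delta^{O(\log\log\Delta)}\log^2 n$ probes, where $\Delta$ is the maximum degree. Earlier deterministic algorithms had an exponent at least polylogarithmic in $\Delta$.

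## 1 Introduction

A stateless local computation algorithm [20] receives a query, such as "what is the label of node $v$?", and answers it after probing a small part of the input graph. The answers to all queries must fit together. Following Rosenbaum and Suomela [19], we can classify randomised algorithms by who sees the random bits:

1. *Public coins:* There is one random string, and every query can read it.
2. *Private coins:* Each node stores a random string, and a query can read the strings of the nodes that it probes.
3. *Secret coins:* Each query has its own random string, which no other query can read.

### 1.1 Example: Choosing a Child

Suppose that each internal node of a binary tree has to select one of its children, and each child has to report whether it was selected. With private coins, a uniformly random choice is easy: both children read the coin of their parent. With secret coins, the two children answer independently. If they are to agree with high probability, then both answers have to be almost deterministic.

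### 1.2 Trivial: from Secret to Private to Public

Each of the three kinds of coins can simulate the next one in the list, and all of them can simulate deterministic algorithms. It is much less clear whether any of these steps is strict. The example suggests that secret coins might be useless: consistency seems to leave no room for independent choices.

Rosenbaum and Suomela [19, Question 7.13] asked whether the three models can be separated by *locally checkable labellings* (LCLs). They pointed out that no LCL without a promise was known for which secret coins beat determinism.

### 1.3 Our Contribution: Secret Coins Lie Strictly in Between

We settle both comparisons that involve secret coins. If the constraints leave some slack, independent estimates of a suitable potential give consistent answers, and secret coins are exponentially better than none. If the slack is removed, secret coins can be exponentially worse than private coins. We do not treat the remaining comparison, between private and public coins.

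### 1.4 Application: Deterministic Matching

The first separation relies on the fact that a single wrong answer ruins an LCL solution. Approximation problems are more forgiving. If we fix the secret coins of all queries in advance, then in every graph only a few queries are misled. Together with a rounding procedure that uses few probes, this gives a deterministic matching algorithm.

### 1.5 Related Work

Both of our LCLs are variants of the leaf colouring problem of [19], which separates private coins from determinism. The random walk and the deterministic adversary below are adapted from that work. Peng [18] studies variants in which the output includes a path to a leaf. Balliu et al. [3] separate public from private coins in the message-passing LOCAL model. Our lower bound for secret coins adapts Nisan's block sensitivity argument [16], which Goldreich et al. [8] applied to pseudodeterministic algorithms.

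For $(1-\varepsilon)$-approximate matching with fixed $\varepsilon$, there are randomised algorithms whose probe complexity is polynomial in $\Delta$ [13, 21]. The deterministic algorithm of Even et al. [6] is exponential in $\Delta$. To our knowledge, the best earlier deterministic bounds come from the Parnas–Ron simulation [17] of distributed algorithms [7, 11], and they grow as $\Delta^{\operatorname{polylog}\Delta}$. Such simulations cannot go below $\Delta^{\Omega(\log\Delta/\log\log\Delta)}$ [12], and neither can non-adaptive algorithms [2].

### 1.6 Overview

Section 2 defines the models and Section 3 states the results. Section 4 separates secret coins from determinism, and Section 5 separates them from private coins. Section 6 gives the matching algorithm.

## 2 Preliminaries

Logarithms are in base 2. We count probes only, and place no bound on computation.

### 2.1 Probes

The input is a simple graph on the node set $[n]$ with maximum degree at most $\Delta$. The algorithm knows $n$ and $\Delta$. A *probe* to a node $v$ returns the input label of $v$ and the sorted list of its neighbours. The *probe complexity* is the largest number of probes used for one query.

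An algorithm is *local* if it only probes the queried node and nodes named in earlier replies. For constant $\Delta$, local algorithms are the volume model of [19], up to a constant factor. Our LCL algorithms are local and also work with larger identifiers. Our lower bounds allow probes to arbitrary nodes.

### 2.2 LCL Problems

An LCL [15] has finite input and output alphabets, a constant degree bound, and a constraint that can be checked within a constant radius of each node. It has to be solved on all inputs. A randomised algorithm solves it if all answers together are feasible with probability $1-O(1/n)$. With secret coins, the answers of different nodes are mutually independent.

### 2.3 Children and Terminals

Both of our LCLs have $\Delta=3$ and the same inputs. Each node $v$ holds a bit $\beta(v)$ and marks each incident edge as incoming or outgoing. An edge that is outgoing at $u$ and incoming at $v$ is an *arc* from $u$ to $v$. Other edges are ignored.

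A node is *internal* if exactly two arcs leave it, and the head of each of them has no other incoming arc. These two heads are its *children*. All other nodes are *terminals*. The status and the children of a node can be found with $O(1)$ local probes.

**Fact 1.** *For every node $v$ and every $k$, at most $n$ walks start at $v$ and take $k$ steps from parent to child.*

*Proof.* Each node has at most one parent, so such a walk is determined by its last node. ∎

A *binary forest* is an input in which all edges are arcs, there are no cycles, and each node has at most one incoming arc and either zero or two outgoing arcs.

## 3 Our Contributions

**A separation between secret coins and determinism.** In the problem *Unanimity*, each node outputs $0$, $1$ or $*$. A terminal $v$ has to output $\beta(v)$. If both children of an internal node output the same bit $b\in\{0,1\}$, then that node has to output $b$.

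**Theorem 1.** *Unanimity can be solved with $O(\log^4 n)$ local probes and secret coins. Every deterministic algorithm for it needs more than $(n-1)/3$ probes, even on binary forests.*

**A separation between private and secret coins.** In the problem *Selection*, each node $v$ outputs a colour $c(v)\in\{0,1\}$ and a flag $f(v)\in\{0,1\}$. A node without a parent has flag $0$. A terminal $v$ has colour $\beta(v)$. An internal node has exactly one child with flag $1$, and it has the colour of that child.

**Theorem 2.** *Selection can be solved with $O(\log n)$ local probes and private coins. Every algorithm with secret coins needs more than $(n/136)^{1/3}$ probes, even on binary forests and with success probability $0.9$.*

| Problem | No coins | Secret coins | Private coins |
|---|---|---|---|
| Unanimity | $\Theta(n)$ | $O(\log^4 n)$ | $O(\log^4 n)$ |
| Selection | $\Omega(n^{1/3})$ | $\Omega(n^{1/3})$ | $O(\log n)$ |

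*Table 1: Probe complexities given by Theorems 1 and 2.*

**A deterministic algorithm for approximate matching.** Here a query is an edge, and the answer tells whether it belongs to the matching. We write $\nu(G)$ for the size of a maximum matching of $G$.

**Theorem 3.** *For every fixed $\varepsilon>0$ and all $\Delta\ge4$, there is a deterministic stateless algorithm that computes a matching of size at least $(1-\varepsilon)\nu(G)$ with $\Delta^{O(\log\log\Delta)}\log^2 n$ probes.*

This algorithm is non-uniform: it contains a table that depends only on $n$, $\Delta$ and $\varepsilon$, and whose existence we prove probabilistically. We do not know whether the exponent $O(\log\log\Delta)$ can be made constant.

## 4 Secret Coins Are Better than No Coins

This section contains the proof of Theorem 1.

### 4.1 Overview

For each bit $b$ we define a potential $g_b$, and a node outputs $b$ if its estimate of $g_b$ is large enough. The potential of a parent exceeds the average potential of its children by exactly $1$. This margin absorbs the errors of three independent estimates, so the nodes need no common coins.

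### 4.2 Setup

Assume that $n\ge3$, and let $\lambda=\lceil\log n\rceil$ and $M=2\lambda+6$. Start at a node $v$, and move to a uniformly random child until a terminal is reached, using a fresh coin at each step. Let $\ell$ be the number of steps. By Fact 1,

$$\Pr[\ell\ge k]\le n2^{-k}.\tag{1}$$

Hence $\ell$ is almost surely finite, and $\mathbb E[\ell]\le\lambda+1$. Let $\xi$ be the input bit of the terminal reached, and define

$$g_b(v)=\mathbb E[\ell]-M\Pr[\xi\ne b].$$

We need three properties.

- **(a)** If $v$ is a terminal, then $g_{\beta(v)}(v)=0$.
- **(b)** If $v$ has children $u$ and $u'$, then $g_b(v)=1+\frac12\bigl(g_b(u)+g_b(u')\bigr)$.
- **(c)** For every $v$, we have $g_0(v)+g_1(v)=2\,\mathbb E[\ell]-M\le-4$.

Property (b) follows by conditioning on the first step. The other two are immediate.

### 4.3 Algorithm

Node $v$ uses its secret coins to run $\Theta(\lambda^3)$ independent walks, each for at most $4\lambda$ steps. For $b\in\{0,1\}$, let $\hat g_b(v)$ be the average over these walks of

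$$Z_b=\min(\ell,4\lambda)-M\cdot\mathbf 1[\ell\le4\lambda\text{ and }\xi\ne b].$$

The node outputs the smallest $b$ with $\hat g_b(v)\ge-1/2$, or $*$ if there is none. This takes $O(\log^4 n)$ local probes.

### 4.4 Failure Probability

By (1), truncation changes the expectation by at most

$$\bigl|\mathbb E[Z_b]-g_b(v)\bigr|\le(1+M)\,n2^{-4\lambda}\le(2\lambda+7)\,2^{-3\lambda}\le\tfrac14.$$

The variable $Z_b$ lies in an interval of length $O(\lambda)$. By Hoeffding's inequality, $\Theta(\lambda^3)$ walks suffice to make $|\hat g_b(v)-\mathbb E[Z_b]|\le1/4$ with probability at least $1-n^{-2}$. Thus, with probability at least $1-2/n$, all $2n$ estimates have error at most $1/2$.

### 4.5 Correctness

Assume that all errors are at most $1/2$. If $v$ outputs a bit $b$, then $g_b(v)\ge-1$.

Conversely, suppose that $g_b(v)\ge0$. Then $\hat g_b(v)\ge-1/2$, while (c) gives $\hat g_{1-b}(v)\le-7/2$. Hence $v$ outputs $b$.

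By (a), every terminal outputs its input bit. If both children of $v$ output $b$, then (b) gives $g_b(v)\ge1-1=0$, and so $v$ outputs $b$.

### 4.6 Lower Bound

Consider a deterministic algorithm with $t\le(n-1)/3$ probes, and query node $1$. We maintain a set of *known* nodes, initially $\{1\}$.

When a node $v$ is probed for the first time, we make it known and set $\beta(v)=0$. We then give it two unknown nodes as children, and these become known as well. The reply lists the two new arcs, and the incoming arc of $v$ if it has one. Each probe adds at most three known nodes, so we never run out of nodes.

When the algorithm stops, choose a bit $b$ different from its output, and give the bit $b$ to every unprobed node. The result is a binary forest that agrees with all replies. All of its terminals have bit $b$. By induction from the leaves, every feasible solution labels all nodes with $b$, so the algorithm has failed. ∎

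## 5 Secret Coins Are Worse than Private Coins

We now turn to Theorem 2.

### 5.1 Algorithm

Each internal node selects a child with its first private coin, and $f(v)=1$ exactly when $v$ is selected by its parent. To find $c(v)$, follow the selections from $v$. If the walk reaches a terminal, output its bit. If the walk repeats a node, output $0$.

Each node has at most one parent, so the first repeated node can only be $v$ itself, and in that case the whole cycle outputs $0$. In both cases $v$ gets the colour of its selected child.

A given walk of $k$ steps without repetitions is followed with probability $2^{-k}$. By Fact 1, we can stop after $\lceil3\log n\rceil$ steps and fail at any given node with probability at most $n^{-2}$. This proves the upper bound.

### 5.2 Canonical Answers

Let $A$ be an algorithm with secret coins and at most $t\ge1$ probes that succeeds with probability at least $0.9$ on every binary forest on $[n]$. Assume for contradiction that $136t^3\le n$.

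Fix a binary forest $G$. Once the outputs of all other nodes are given, at most one output is feasible at a node $v$. Indeed, its flag is $0$ or is determined by its sibling, and its colour is $\beta(v)$ or is determined by its children. The output of $v$ is independent of the others, so some output of $v$ must have probability at least $0.9$. We call this output *canonical*.

Each constraint involves at most three outputs. These are all canonical with probability at least $0.7$, and the constraint holds with probability at least $0.9$. Hence the canonical outputs form a feasible solution.

Let $F(G)$ be the canonical colour of node $1$. Let $D(G,G')$ be the set of nodes at which a probe gets different replies in $G$ and $G'$. From now on, $A$ is always run on query $1$.

**Lemma 4.** *Let $G$ and $G'$ be binary forests.*

1. *If all terminals below node $1$ in $G$ have bit $b$, then $F(G)=b$. Here a terminal counts as being below itself.*
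2. *If $F(G)\ne F(G')$, then on input $G$, algorithm $A$ probes a node of $D(G,G')$ with probability at least $0.8$.*

*Proof.* For the first claim, follow the flags of the canonical solution from node $1$ to a terminal. For the second, run $A$ on both inputs with the same coins. With probability at least $0.8$, both answers are canonical and hence different. This can happen only if a node of $D(G,G')$ is probed. ∎

### 5.3 Certificates

A binary forest $G'$ *extends* $G$ if it contains all arcs of $G$. The bits may differ. Then $G'$ is obtained from $G$ by a set of *edits*, each of which flips one bit or adds the two outgoing arcs of one node.

An edit *touches* the at most three nodes whose replies it changes, and each node is touched by at most three edits. Every subset of the edits also gives a binary forest that extends $G$. The set $D(G,G')$ consists exactly of the touched nodes.

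**Lemma 5.** *For every binary forest $G$, there is a set $C$ of at most $15t^2$ nodes such that $F(G')=F(G)$ for every extension $G'$ with $D(G,G')\cap C=\emptyset$.*

*Proof.* Start with $C=\emptyset$. As long as some extension $G'$ violates the claim, choose one with the fewest edits, and add $D(G,G')$ to $C$.

The added sets are disjoint. By Lemma 4, each of them is probed on input $G$ with probability at least $0.8$. Hence there are at most $t/0.8$ iterations.

Now consider one chosen $G'$. By minimality, undoing any one edit changes the value of $F$. By Lemma 4, on input $G'$ the algorithm therefore probes a node touched by that edit with probability at least $0.8$. One probe accounts for at most three edits, so there are at most $3t/0.8<4t$ edits. Thus $|D(G,G')|\le12t$, and $|C|\le12t\cdot t/0.8=15t^2$. ∎

### 5.4 Proof of the Lower Bound

We grow a tree rooted at node $1$, and keep all nodes outside it isolated. Let $G_1$ have no arcs, and let all of its bits be $1$. For $j=1,\dots,3t$, do the following.

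1. Let $C_j$ be the set that Lemma 5 gives for $G_j$.
2. Let $L_j$ be the set of leaves of the tree that lie in $C_j$.
3. Obtain $G_{j+1}$ by giving each node of $L_j$ two new children. Choose them outside the tree and outside $C_1\cup\dots\cup C_j$.

The process uses or excludes at most $1+3t\cdot3\cdot15t^2\le n$ nodes, so it can be completed. All bits of $G_j$ are $1$, and hence $F(G_j)=1$.

Obtain $G^*$ from $G_{3t+1}$ by setting the bits of all leaves of the tree to $0$. Then $F(G^*)=0$. Let $G_j^*$ be $G^*$ without the arcs that leave $L_j$. This is a binary forest that extends $G_j$.

We claim that $G_j^*$ and $G_j$ give the same reply at every node $y\in C_j$. There are three cases.

- **$y$ is outside the tree in $G_j$.** Then it is never used as a child, so it stays isolated and keeps its bit.
- **$y$ is internal in $G_j$.** Then neither its arcs nor its bit change later.
- **$y\in L_j$.** Then it gets children in step $j$ and keeps its bit. The arcs to these children are absent from $G_j^*$.

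By the choice of $C_j$, we get $F(G_j^*)=1\ne F(G^*)$.

The set $D(G^*,G_j^*)$ consists of $L_j$ and the children of $L_j$. Each node lies in at most two of these $3t$ sets: once as a parent and once as a child. By Lemma 4, each of the sets is probed on input $G^*$ with probability at least $0.8$. Therefore $0.8\cdot3t\le2t$, a contradiction. ∎

## 6 Removing the Coins from Matching Algorithms

It remains to prove Theorem 3. Throughout this section, graphs have no input labels, $m$ is the number of edges, and $\nu=\nu(G)$. Since a maximum matching is maximal, $m\le2\Delta\nu$. For edge weights $x$, we write $x(v)$ for the total weight of the edges at $v$, and $x(E)$ for the total weight of all edges.

### 6.1 Novelty

We first estimate the edge probabilities of a randomised algorithm with secret coins. We then fix these coins by a union bound over labelled graphs, as in Adleman [1] and Göös et al. [9]. Our bound covers all graphs at the price of a few exceptional queries.

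The main work is to round the estimates. Rounding along alternating paths is well known [4, 7, 10]. A direct implementation scans all edges of a node to find the next edge of a path, and thus pays a factor of up to $\Delta$ at each of $\Theta(\log\Delta)$ levels. We instead place the edges in a fixed binary hierarchy of slots, in which the next edge is found with two recursive look-ups.

### 6.2 Techniques

We rely on four known results.

**Fact 2** (Yoshida, Yamamoto and Ito [21]; see also [13]). *For every fixed $\varepsilon>0$, there is an algorithm with public coins and $\Delta^{O(1)}$ probes whose answers always form a matching, of expected size at least $(1-\varepsilon)\nu$.*

The bound in [21] is on the expected cost of a uniformly random edge query. To get the form above, answer "no" whenever a query exceeds that bound by a factor $\Delta/\varepsilon$. This loses at most $\varepsilon m/\Delta\le2\varepsilon\nu$ edges in expectation, and we rescale $\varepsilon$.

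**Fact 3** (Even, Medina and Ron [6]). *For fixed $\varepsilon$ and a fixed degree bound, a $(1-\varepsilon)$-approximate maximum matching can be computed by a deterministic stateless algorithm with $(\log^* n)^{O(1)}$ probes.*

**Fact 4** (Linial [14]). *In graphs of maximum degree $d$ with identifiers from $[n^2]$, a maximal independent set can be computed deterministically in $O(d^2+\log^* n)$ communication rounds.*

**Fact 5** (Edmonds [5]). *Nonnegative edge weights $z$ are a convex combination of matchings if and only if $z(v)\le1$ for all $v$, and the edges inside each odd node set $U$ have total weight at most $(|U|-1)/2$.*

### 6.3 Derandomisation

**Lemma 6.** *Let $A$ be a randomised algorithm with $t$ probes, and let $p_e$ be the probability that it answers "yes" to the pair $e$ in the input graph. Let $0<\eta<1$, and let $K\ge1$ be an integer. There is a deterministic algorithm with $O(tK\eta^{-2}\log n)$ probes that computes estimates $\hat p_e$ such that, in every graph with $m$ edges, at most $m/K$ pairs have $|\hat p_e-p_e|>\eta$.*

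*Proof.* Give each pair $e$ its own $T=\lceil4K\eta^{-2}\ln n\rceil$ independent random strings. Let $\hat p_e$ be the fraction of them on which $A$ answers "yes" to $e$.

Fix a graph with $m$ edges. The estimates of different pairs are independent. By Hoeffding's inequality, each has error above $\eta$ with probability at most $2n^{-8K}\le n^{-6K}$. Let $k=\lfloor m/K\rfloor+1$, so that $Kk\ge m+1$. The probability that $k$ or more estimates have error above $\eta$ is at most

$$n^{2k}\,n^{-6Kk}\le n^{-4Kk}\le n^{-4(m+1)}.$$

There are at most $n^{2m}$ graphs on $[n]$ with $m$ edges, and $\sum_{m\ge0}n^{2m}n^{-4(m+1)}<1$. Hence one choice of the strings works for all graphs, and we hard-wire it. ∎

### 6.4 Rounding

**Lemma 7.** *Suppose that each edge has a weight $w_e\in\{0\}\cup\{2^{-j}:a\le j\le b\}$. Let $h=b-a+1$ and $0<\varepsilon<1$. There is a set $S$ of edges of positive weight such that*

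1. *$2^{-a}|S|\ge(1-\varepsilon)\,w(E)$, and*
2. *$\deg_S(v)\le2^a w(v)+2$ for every node $v$.*

*Membership in $S$ can be decided deterministically with $\Delta\cdot(2h\log^* n/\varepsilon)^{O(h)}$ probes and evaluations of $w$.*

*Proof.* **Slots.** Give each node $v$ two *sides*, $v^+$ and $v^-$. Attach each edge $\{u,v\}$ with $u<v$ to $u^+$ and $v^-$.

At each side, list the attached edges of positive weight in order of decreasing weight, breaking ties by identifiers. Starting from $0$, assign them consecutive half-open intervals, where $e$ gets length $w_e$. The left end of the interval of $e$ is a multiple of $w_e$, so all these intervals are dyadic. We call this assignment the *layout* of the side.

A *$j$-slot* is a side together with a dyadic interval of length $2^{-j}$. An edge with $0<w_e\le2^{-j}$ lies in exactly two $j$-slots, one at each end. Let $W_j$ be the set of edges of weight $2^{-j}$. An edge of $W_j$ fills both of its $j$-slots, and so it shares them with no other edge.

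**Construction.** We define sets $S_b,S_{b-1},\dots,S_a$ such that the edges of $S_j$ have weight at most $2^{-j}$, and no $j$-slot contains two of them. Let $S_b=W_b$.

For $j<b$, let $P_j$ be the graph whose nodes are the $j$-slots and whose edge set is $S_{j+1}$. Each $j$-slot consists of two $(j+1)$-slots, so $P_j$ has maximum degree at most $2$. It is bipartite because of the signs. Hence its components are paths and even cycles.

Let $L=\lceil2h/\varepsilon\rceil$. In each component with more than $L$ edges, delete a maximal set of edges that are at pairwise distance more than $L$ in the line graph. We choose this set by applying Fact 4 to the $L$-th power of the line graph. A component with $s>L$ edges loses at most $s/L+1\le2s/L$ edges.

Every remaining piece is a path or an even cycle with at most $2L$ edges. Let $M_j$ be the union of the lexicographically first maximum matchings of the pieces, and put $S_j=M_j\cup W_j$. No $j$-slot contains two edges of $S_j$. Finally, let $S=S_a$.

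**Size and degrees.** A maximum matching of a path or an even cycle contains at least half of its edges. Therefore

$$2^{-j}|S_j|\ge(1-2/L)\,2^{-(j+1)}|S_{j+1}|+2^{-j}|W_j|.$$

By induction, $2^{-a}|S|\ge(1-2/L)^h\,w(E)\ge(1-\varepsilon)\,w(E)$.

The edges at a side of total weight $\omega$ lie in its first $\lceil2^a\omega\rceil$ slots of level $a$. Each of these slots contains at most one edge of $S$. Summing over the two sides of $v$ gives the degree bound.

**Probes.** The $L$-th power of the line graph has maximum degree at most $2L$. Thus membership in $M_j$ is determined by the neighbourhood of radius $R=O(L^3+L\log^* n)$ in $P_j$. This neighbourhood has $O(R)$ edges.

A *look-up at level $j$* takes a $j$-slot and returns the edge of $S_j$ in it, if there is one. It first computes the layout, which takes one probe and at most $\Delta$ evaluations of $w$. If an edge of $W_j$ fills the slot, it returns that edge. Otherwise, if $j=b$, it returns nothing.

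In the remaining case, the look-up explores $P_j$ around the slot to decide whether an edge of $M_j$ is incident with it. The edges of $P_j$ at any slot are found by two look-ups at level $j+1$, and their other ends are found from the layouts. Hence one look-up at level $j$ uses $O(R)$ layouts and $O(R)$ look-ups at level $j+1$.

Membership in $S$ is decided by one look-up at level $a$, which uses $(O(R))^h$ layouts in total. ∎

### 6.5 Proof of Theorem 3

Let $\varepsilon\le1/32$ be a fixed power of two. We obtain the ratio $1-20\varepsilon$, which suffices after rescaling $\varepsilon$.

**A fractional matching.** Let $p$ be the edge probabilities of the algorithm of Fact 2. They are a convex combination of matchings, and $p(E)\ge(1-\varepsilon)\nu$.

Apply Lemma 6 with $\eta=\varepsilon/\Delta$ and $K=\Delta/\varepsilon$. Let $X$ be the set of edges whose estimates have error above $\eta$. Then $|X|\le m/K\le2\varepsilon\nu$.

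Put $y_e=\hat p_e-\eta$ if $\hat p_e\ge2\eta$, and $y_e=0$ otherwise. For $e\notin X$, we have $p_e-3\eta\le y_e\le p_e$. Put $x_e=y_e$ if $y(v)\le1$ at both endpoints $v$ of $e$, and $x_e=0$ otherwise. Then $x(v)\le1$ for all $v$, and every nonzero $x_e$ is at least $\eta$.

If neither endpoint of $e$ is incident with an edge of $X$, then $x_e=y_e$. The other edges have total $p$-weight at most $2|X|$. Hence

$$\sum_{e\notin X}x_e\ge(1-\varepsilon)\nu-2|X|-3\eta m\ge(1-11\varepsilon)\nu.\tag{2}$$

**A sparse subgraph.** Let $\delta=\varepsilon^2$. Call an edge *heavy* if $x_e\ge\delta$, and *light* if $0<x_e<\delta$.

For a light edge, write $x_e=\mu w_e$, where $w_e$ is a power of two and $1\le\mu<2$. Note that $\eta/2<w_e<\delta$. Put $e$ in class $i=\lfloor(\mu-1)/\varepsilon\rfloor$, and let $\mu_i=1+i\varepsilon$. There are $1/\varepsilon$ classes, and

$$(1-\varepsilon)\,x_e\le\mu_i w_e\le x_e.$$

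Apply Lemma 7 to each class separately, with $2^{-a}=\delta$ and $h=O(\log\Delta)$. Let $S^{(i)}$ be the resulting sets. Let $H$ consist of the heavy edges and the edges of all $S^{(i)}$. Its maximum degree is at most $2/\delta+2/\varepsilon$, which is a constant. Our algorithm runs the algorithm of Fact 3 on $H$.

**Approximation ratio.** For the analysis only, define weights $z$ on $H$. Let $z_e=x_e$ for heavy edges outside $X$, let $z_e=0$ for heavy edges in $X$, and let $z_e=\mu_i\delta$ for $e\in S^{(i)}$. By Lemma 7 and (2),

$$z(E)\ge(1-\varepsilon)^2(1-11\varepsilon)\nu,\qquad z(v)\le x(v)+\sum_i2\mu_i\delta\le1+4\varepsilon.$$

Consider an odd set $U$ of $s\ge3$ nodes.

- **Case $s\le1/\varepsilon$.** On heavy edges, $z\le p$, so those inside $U$ weigh at most $(s-1)/2$. The light edges inside $U$ weigh at most $2\delta\binom s2\le2\varepsilon\cdot(s-1)/2$.
- **Case $s>1/\varepsilon$.** The edges inside $U$ weigh at most $(1+4\varepsilon)\,s/2\le(1+4\varepsilon)(1+\varepsilon)(s-1)/2$.

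In both cases the weight inside $U$ is at most $(1+6\varepsilon)(s-1)/2$. By Fact 5, $z/(1+6\varepsilon)$ is a convex combination of matchings of $H$. The output therefore has size at least

$$(1-\varepsilon)\,\nu(H)\ge\frac{(1-\varepsilon)^3(1-11\varepsilon)}{1+6\varepsilon}\,\nu\ge(1-20\varepsilon)\nu.$$

**Probe complexity.** One value $x_e$ needs at most $2\Delta$ estimates, and hence $\Delta^{O(1)}\log n$ probes. One probe to $H$ needs at most $\Delta$ such values and at most $\Delta$ membership tests from Lemma 7. The algorithm of Fact 3 makes $(\log^* n)^{O(1)}$ probes to $H$. The total is

$$(\log\Delta\cdot\log^* n)^{O(\log\Delta)}\cdot\log n.$$

If $\log^* n\le\log\Delta$, the first factor is $\Delta^{O(\log\log\Delta)}$. Otherwise it is $(\log^* n)^{O(\log^* n)}=O(\log n)$. In both cases the total is at most $\Delta^{O(\log\log\Delta)}\log^2 n$. ∎
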